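# Limits of betweenness relations: continuum many homogeneous examples, and closed overgroups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Adeleke and Macpherson [AM] proved that an infinite primitive Jordan group which is not highly transitive preserves a structure of one of twelve kinds. One kind is a *limit of betweenness relations*. The best previous results on this kind are as follows.

- Adeleke [A] constructed a non-oligomorphic example.
- Bhattacharjee and Macpherson [BhM] constructed one oligomorphic example. Almazaydeh, Braunfeld and Macpherson [ABM] showed that it is the automorphism group of a homogeneous structure in a finite relational language. They also showed that it is *maximal-closed*, that is, maximal among proper closed subgroups of the symmetric group.
- Bradley-Williams and Truss [BT] constructed $2^{\aleph_0}$ examples. None is oligomorphic, and they are distinguished only as permutation groups.

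It was left open whether these groups also preserve a limit of $D$-relations [BT, Question 5].

Call a permutation group a **pure $B$-limit** if it is a 2-primitive, not 3-transitive Jordan group that preserves a limit of betweenness relations and none of the other eleven kinds of structure. We strengthen the theorem of [BT] in two directions.

**Theorem A.** *There are $2^{\aleph_0}$ countable structures, each homogeneous in a finite relational language, whose automorphism groups are pure $B$-limits, and such that none of these groups embeds in another as an abstract group.*

*Moreover, every closed 2-transitive oligomorphic group of countably infinite degree is the group induced on a subset by its setwise stabiliser in some closed oligomorphic pure $B$-limit.*

**Theorem B.** *There are $2^{\aleph_0}$ pure $B$-limits of countable degree, pairwise non-isomorphic as permutation groups, which are maximal-closed and not oligomorphic.*

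For comparison, [AK] gives $2^{\aleph_0}$ oligomorphic maximal-closed groups, and [BoM, KS] give countably many non-oligomorphic ones. The proof of Theorem B also yields the following.

**Theorem C.** *There is a closed pure $B$-limit $G$ on a countable set $M$, and a chain $G\le N_0<N_1<\cdots$ of proper closed subgroups of $\operatorname{Sym}(M)$, such that every proper closed subgroup containing $G$ lies in some $N_n$. In particular, $G$ lies in no maximal-closed subgroup.*

The question whether every proper closed subgroup lies in a maximal-closed one goes back, I believe, to Macpherson and Neumann [MN]. I know of no earlier counterexample.

**Sources of the method.** One layer of our construction is Adeleke's extension step [A], which is also a case of the kaleidoscopic construction of [DMW]. We iterate it along an arbitrary chain, in analogy with P. Hall's wreath powers. The nodes of §4 and the $C$-relations of §5 follow the trees of $B$-sets of [BhM, BT]. The use of [AM] to control overgroups follows [BoM, ABM].

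## 2. Definitions

A set $U$ with $|U|>1$ is a *Jordan set* if the pointwise stabiliser of its complement is transitive on $U$. Any transitive group with a co-infinite Jordan set is a Jordan group. We often use this elementary fact.

**(J)** Given an invariant equivalence relation, a Jordan set lies in one class or is a union of classes.

We use the following axioms from [AN].

- A *betweenness relation* $B(x;y,z)$ is symmetric in $y,z$. It satisfies $B(x;y,z)\wedge B(y;x,z)\leftrightarrow x=y$ and $B(x;y,z)\to B(x;y,w)\vee B(x;w,z)$.
- A *$C$-relation* $C(x;y,z)$ is symmetric in $y,z$. It satisfies (C2) $C(x;y,z)\to\neg C(y;x,z)$, (C3) $C(x;y,z)\to C(x;w,z)\vee C(w;y,z)$, and (C4) $x\ne y\to C(x;y,y)$.
- A *$D$-relation* $D(x,y;z,w)$ is symmetric within each pair and between the pairs. It satisfies (D2) $D(x,y;z,w)\to\neg D(x,z;y,w)$, (D3) $D(x,y;z,w)\to D(u,y;z,w)\vee D(x,y;z,u)$, and (D4) $z\ne x,y\to D(x,y;z,z)$. It is *proper* if for distinct $x,y,z$ there is $w\neq z$ with $D(x,y;z,w)$.

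A relation is *non-trivial* if it holds of some tuple of distinct points. Fixing the first argument of a $D$-relation gives a $C$-relation on the other points. For a $C$-relation and a point $b$, each of
$$C(b;x,y)\qquad\text{and}\qquad \neg C(x;y,b)\wedge\neg C(y;x,b)\tag{1}$$
defines an equivalence relation on the other points.

A Jordan group $(N,M)$ *preserves a limit of betweenness relations* if there are a chain $J$ without least element and strictly decreasing families of sets $\Gamma_j$ and groups $H_j=N_{(M\setminus\Gamma_j)}$, for $j\in J$, such that:

1. $H_j$ is transitive on $\Gamma_j$ and has a unique maximal congruence $\rho_j$;
2. $H_j$ induces on $\Gamma_j/\rho_j$ a 2-transitive, not 3-transitive Jordan group preserving a betweenness relation;
3. $\bigcup\Gamma_j=M$;
4. $\bigcup H_j$ is a 2-primitive, not 3-transitive Jordan group;
5. $\rho_i|_{\Gamma_j}\subseteq\rho_j$ for $i<j$;
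6. $\bigcap\rho_j$ is equality;
7. for each $g\in N$ and all sufficiently small $i$, there is $j$ with $g\Gamma_i=\Gamma_j$ (and hence $gH_ig^{-1}=H_j$);
8. each $N_a$ preserves a non-trivial $C$-relation on $M\setminus\{a\}$.

A *limit of $D$-relations* has a $D$-relation in condition 2 instead. In the definition of "pure" we take these $D$-relations to be proper. Some such requirement is needed, since disjointness of segments gives an improper $D$-relation on any tree.

In a *Steiner $m$-system* ($m\geq2$), any $m$ points lie in a unique block, blocks have more than $m$ points, and there is more than one block. From the definition of a *limit of Steiner systems* (see [BoM, §2]) we need only the following.

- $N$ is $n$-transitive but not $(n+1)$-transitive, for some $n\geq3$.
- $M$ is the union of an increasing chain of sets $X_j$, with no last index, whose complements are Jordan sets.
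- The setwise stabiliser of $X_j$ preserves a Steiner system on $X_j$, and each earlier $X_i$ lies in a block.

**Theorem 0** ([AM, Theorem 1.0.1]). *An infinite primitive Jordan group that is not highly transitive preserves a non-trivial structure of one of these kinds: a linear order, circular order, linear betweenness relation, separation relation, semilinear order, general betweenness relation, $C$-relation, $D$-relation or Steiner system; or a limit of Steiner systems, of betweenness relations, or of $D$-relations.*

## 3. The construction

A *space* is a countably infinite set $X$ with distinct base points $0,1$ and a closed 2-transitive group $G(X)$. Write $\bar a\sim\bar b$ for finite tuples in the same orbit, and call images under $G(X)$ *translates*.

An *embedding* is an injection preserving the base points, $\sim$ and $\not\sim$. Thus invariant relations restrict to invariant relations on subspaces.

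A countable directed union of spaces is a space. Its group consists of all permutations $g$ with $g\bar a\sim\bar a$ for every $\bar a$. By back-and-forth, the orbits of this group are the $\sim$-classes.

### One layer

Let $KX$ be the set of functions
$$v:\{q\in\mathbb Q:q<h(v)\}\to X\setminus\{0\},\qquad h(v)\in\mathbb Q,$$
that equal $1$ at all but finitely many places. Ordered by extension, this is a dense meet-tree. It has the usual segments $[x,y]$, betweenness relation and medians. The *branches* at $v$ are the classes of the relation $v\notin[x,y]$.

For $w\neq v$, put $d_v(w)=w(h(v))$ if $w$ extends $v$, and $d_v(w)=0$ otherwise. Then $d_v$ maps $KX\setminus\{v\}$ onto $X$, and its fibres are the branches at $v$.

Let $G(KX)$ consist of the permutations $g$ such that, for each $v$, there is $p\in G(X)$ with $d_{gv}g=p\,d_v$. This is a closed group preserving betweenness.

Let $o$ be the constant function of height $0$. Define $\eta:X\to KX$ as follows: $\eta0$ is the constant function of height $-1$, and for $a\ne0$, $\eta a$ has height $1$, value $a$ at $0$, and value $1$ elsewhere. Thus $d_o\eta=\mathrm{id}$. The base points of $KX$ are $\eta0,\eta1$.

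For an embedding $e$, put $Ke(v)=e\circ v$. These maps commute with $\eta$, with medians and with the maps $d_v$.

For finite $A\subseteq KX$, let $\langle A\rangle$ be $A$ together with the medians of its triples. It is median-closed, has size at most $2|A|$, and is naturally a finite graph-theoretic tree.

An injection $f$ from a finite median-closed set $S$ into $KX$ is *good* if for each $v\in S$ there is $p\in G(X)$ with $d_{fv}f=p\,d_v$ on $S\setminus\{v\}$. Good maps preserve betweenness and its negation, and their inverses are good.

**Lemma 1.** *Let $X'$ be a subspace of $X$, and let $S\subseteq S^+\subseteq KX$ be finite and median-closed. Suppose $d_v(S^+\setminus\{v\})$ has a translate in $X'$ for each $v\in S^+$. Then every good map $f:S\to KX'$ extends to a good map $S^+\to KX'$.*

*Proof.* Add the points of $S^+$ one at a time, first those lying between points of $S$ and then working outwards. If $S$ is empty, the first point may go anywhere. Otherwise the new point $x$ subdivides an edge $uw$ or is a new leaf attached to some $u$.

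In the first case, send $x$ to any point of $KX'$ strictly between $fu$ and $fw$.

In the second case, choose $p\in G(X)$ moving $d_u(S^+\setminus\{u\})$ into $X'$. As $X'$ is a subspace, some $p'\in G(X')$ takes $p\,d_u(w)$ to $d_{fu}(fw)$ for all old points $w\neq u$. Choose $fx\in KX'$ with $d_{fu}(fx)=p'p\,d_u(x)$.

In both cases the conditions at the old points persist. The condition at $x$ involves at most two labels, so it holds by 2-transitivity. ∎

Taking $X'=X$, back-and-forth shows that good maps extend to elements of $G(KX)$; this uses that $G(X)$ is closed. So $\bar a\sim\bar b$ exactly when $\bar a\mapsto\bar b$ extends to a good map on $\langle\bar a\rangle$. Consequently:

- $KX$ is a space, and all triples of distinct points $(x,y,z)$ with $y\in[x,z]$ are equivalent;
- $K$ preserves embeddings and directed unions;
- $G(KX)$ is oligomorphic if $G(X)$ is.

A finite set or tuple of at least three points is a *star with centre $v$* if $d_v$ is defined and injective on it. Stars $\bar a,\bar b$ with centres $v,w$ are equivalent exactly when $d_v\bar a\sim d_w\bar b$. Hence $\bar a\sim\eta d_v\bar a$, and $\eta$ is an embedding.

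A quadruple $(x,y;z,w)$ of distinct points is *split* if $[x,y]\cap[z,w]=\emptyset$. A 4-set is *centred* if one of its points is the centre of a star formed by the other three. Each 4-set is exactly one of the following: a star, centred, or split for a unique pairing.

**Lemma 2.** *(a) For each branch $U$, the pointwise stabiliser of $KX\setminus U$ in $G(KX)$ is primitive on $U$.*

*(b) $G(KX)$ preserves no non-trivial $C$-relation.*

*Proof.* (a) Let $U$ be a branch at $a$. If $g\in G(KX)$ fixes $a$ and stabilises $U$, then $g|_U$ extended by the identity lies in $G(KX)$. So transitivity on $U$ follows from 2-transitivity.

Suppose a congruence on $U$ relates distinct $x,y$, and let $x',y'\in U$. Choose $v$ strictly between $a$ and the median of $a,x',y'$. If $(a,x,y)$ is not a star, we may assume $y\in[a,x]$, and we put $w=v$. Otherwise, use 2-transitivity of $G(X)$ to choose $w$ so that $(a,x',w)$ is a star with centre $v$ equivalent to $(a,x,y)$. In both cases $(a,x',w)\sim(a,y',w)\sim(a,x,y)$. So $x'$ and $y'$ are both related to $w$.

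(b) Suppose $C(a;x,y)$ for distinct points. If $x,y$ lie in different branches at $a$, moving $y$ within its branch gives two related points in one branch. By (a) and 2-transitivity, $C(a';x',y')$ then holds whenever $x',y'$ lie in one branch at $a'$. A three-point star contradicts (C2). ∎

### Iteration along a chain

For a finite chain $F$, put $K^FX=K\cdots KX$, with one factor for each element of $F$ and the least element outermost.

For $E\subseteq F$, define an embedding $\iota_{EF}:K^EX\to K^FX$ recursively, starting with the identity. If $j=\min F$ and $F'=F\setminus\{j\}$, it is $K\iota_{E\setminus\{j\},F'}$ when $j\in E$, and $\eta\,\iota_{EF'}$ otherwise. Since $Ke\circ\eta=\eta\circ e$, these maps form a directed system.

For a countable chain $J$, let $K^JX$ be the directed union over finite $F\subseteq J$. We regard every $K^EX$ with $E\subseteq J$ as a subspace. Since $K$ preserves directed unions,
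$$K^JX=K^I(K^{J\setminus I}X)\quad\text{for every initial segment }I.$$

The partial maps $d_o\cdots d_o:K^FX\to X$ are compatible with the $\iota_{EF}$, including their domains. Their union is the *projection* $\pi$, a partial map $K^JX\to X$ which is the identity on $X$.

The *pieces* of $\pi$ are its fibres and the complement of its domain. A set is *transversal* if $\pi$ is defined and injective on it. A permutation $g$ *covers* $p$ if $\pi g=p\pi$ as partial maps. Let $G_\pi$ be the group of elements of $G(K^JX)$ covering an element of $G(X)$.

**Lemma 3.**

- **(P1)** *An element of $G(K^JX)$ taking some transversal 3-set to a transversal set lies in $G_\pi$.*
- **(P2)** *$G_\pi$ is transitive on the domain of $\pi$.*
- **(P3)** *A permutation that covers an element of $G(X)$, and agrees on each piece with some element of $G_\pi$, lies in $G_\pi$.*
- **(P4)** *Let $p\in G(X)$, and choose $x_a\in\pi^{-1}(a)$ and $y_a\in\pi^{-1}(pa)$ for all $a\in X$. Some $g\in G_\pi$ sends each $x_a$ to $y_a$, and is the identity outside the domain and on each fibre where $x_a=y_a$.*

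*Proof.* (P4) follows from (P2) and (P3), so we prove the first three.

*One layer.* Here $G_\pi$ is the stabiliser of $o$. (P1) holds because $o$ is the median of every transversal triple, and (P2) is 2-transitivity. For (P3), if $v$ lies in a branch $U$ at $o$, then $d_v$ is constant outside $U$. So the defining condition at $v$ can be checked on $U\cup\{o\}$.

*Composition.* Let $\pi=\pi''\pi'$, where both factors satisfy the lemma. Applying (P1) twice gives (P1), and shows $G_\pi\le G_{\pi'}$. (P2) follows from (P2) for $\pi''$ and (P4) for $\pi'$.

For (P3), suppose $g$ agrees with $g_R\in G_\pi$ on each piece $R$. Each $g_R$ covers some $g'_R\in G_{\pi''}$. By (P3) for $\pi''$, the restrictions of the $g'_R$ to the pieces $\pi'(R)$ combine to give $g'\in G_{\pi''}$. Now $g$ covers $g'$, and each piece of $\pi'$ lies in a piece of $\pi$. So (P3) for $\pi'$ applies. This proves the lemma for finite $J$.

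*Unions.* On any finite set, an element $g\in G(K^JX)$ agrees with an element of $G(K^FX)$ for all large finite $F$. Under the hypothesis of (P1), it follows that $g$ preserves the domain of $\pi$, permutes the fibres, and induces an element of the closure of $G(X)$. This proves (P1).

For (P2), move $x$ to $y$ by (P2) in some $K^FX$. Extend the restriction of this map to a transversal triple containing $x$ to an element of $G(K^JX)$, and apply (P1).

For (P3), let $g$ cover $p$ and agree with $g_R$ on each piece $R$. Let $A$ be a finite set containing three points of $X$. Choose $F$ so that, for each $R$ meeting $A$, some $h_R\in G(K^FX)$ agrees with $g_R$ on $A$. By (P1), $h_R$ covers an element of $G(X)$, and it maps $R\cap K^FX$ onto $gR\cap K^FX$. Use the $h_R$ on these pieces, and any lift of $p$ on the others. By (P3) for $F$, we obtain an element of $G(K^FX)$ agreeing with $g$ on $A$. Hence $g\in G(K^JX)$. ∎

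## 4. Nodes and the relation $Q$

From now on $J$ is a non-empty countable chain without least element. Put
$$M=K^JX,\qquad G=G(M),\qquad W_j=K^{J_{>j}}X,\qquad Z_j=K^{J_{\ge j}}X=KW_j.$$
Let $o_j$ be the point $o$ of $Z_j$. Let $\pi_j$ be the projection of $M=K^{J_{<j}}Z_j$ onto $Z_j$, with domain $\Gamma_j$. For finite $F$, on $K^FX$ we have
$$\pi_{\min F}=\mathrm{id},\qquad \pi_j=d_{o_i}\pi_i\quad(i<j\text{ consecutive in }F).\tag{2}$$

The *standard node* $t_j$ consists of $\Gamma_j$, its partition into $\pi_j$-fibres, and the betweenness relation on the quotient tree $Z_j$. A *node of level $j$* is a translate $t$ of $t_j$, and $S_t$ denotes its domain. We say $t$ *sees* $A$ if $A\subseteq S_t$ and the points of $A$ lie in distinct fibres. By (P1), at most one node of each level sees a given 3-set.

Put $gt_i<gt_j$ for $i<j$ and $g\in G$. By (2), $t_i$ sees every 3-set seen by $t_j$, as a star with centre $o_i$. So the stabiliser of $t_j$ fixes $t_i$ and the point $o_i$ of its tree. Hence a node $t$ has exactly one node $s<t$ at each lower level. It determines a point $v_s(t)$ of the tree of $s$, where $v_{t_i}(t_j)=o_i$.

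The construction and (2) give the following facts.

- **(N1)** Every finite set lies in $W_j$ for all sufficiently small $j$.
- **(N2)** If $s<t$, each fibre of $t$ is the preimage of a union of branches at $v_s(t)$.
- **(N3)** If $u\notin S_t$, then $u$ lies over $v_s(t)$ for some $s<t$.
- **(N4)** Distinct points of one fibre of $t$ lie, for some $s<t$, over distinct points of one branch at $v_s(t)$.

In particular, the nodes seeing a given 3-set form a downward closed chain. Thus $s<t$ exactly when $s,t$ see a common 3-set and $S_s\supsetneq S_t$.

**Lemma 4.** *(a) For finite $A$ with $|A|\ge3$, exactly one of the following holds: $A$ has a translate in $X$, or a unique node $t(A)$ sees $A$ as a non-star. Put $\ell(A)=\infty$ in the first case, and let $\ell(A)$ be the level of $t(A)$ in the second. If $A\subseteq K^FX$, then $\ell(A)\in F\cup\{\infty\}$.*

*(b) If $t,t'$ are incomparable, some $s<t,t'$ has $v_s(t)\ne v_s(t')$.*

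*(c) A node is determined by its domain.*

*Proof.* (a) Let $A\subseteq K^FX$ with $F$ finite. While $F\neq\emptyset$ and $A$ is a star in the outer tree, translate it into $K^{F\setminus\{\min F\}}X$. We end with a subset of $X$ or a non-star in some $Z_j$ with $j\in F$. By (N2), a node seeing $A$ as a non-star is the greatest node seeing $A$. Subsets of $X$ are seen as stars at every level, so the two cases are exclusive.

(b) Assume $t=t_j$. Choose a 3-set $A$ with $t(A)=t'$, and a finite $F\ni j$ with $A\subseteq K^FX$. Let $i\in F$ be greatest such that $t_i$ sees $A$. Incomparability gives $i<j$ and $t_i<t'$. By (2) and the choice of $i$, the centre of $\pi_iA$ is not $o_i$. Take $s=t_i$.

(c) Distinct comparable nodes have different domains. In the situation of (b), $S_t$ and $S_{t'}$ are preimages of unions of infinitely many branches at distinct points $v,v'$. If they were equal, the first union would omit $v'$. It would then omit the branch at $v$ containing $v'$, which contains all but one of the branches at $v'$. This is impossible. ∎

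For a non-empty initial segment $I\subseteq J$, let $Q_I(x,y;z,w)$ mean that some node with level in $I$ sees this quadruple as split. Put $Q=Q_J$ and $N_I=\operatorname{Aut}(M,Q_I)$. This is a proper closed subgroup of $\operatorname{Sym}(M)$ containing $G$.

**Lemma 5.** *The nodes with level in $I$, and their order, can be recovered from $(M,Q_I)$. In particular, $N_I$ permutes them, preserving order, fibres and betweenness.*

*Proof.* Let $t$ witness $Q_I(x,y;z,w)$. We claim that for any fifth point $u$,
$$u\in S_t\iff Q_I(u,y;z,w)\ \text{or}\ Q_I(x,y;z,u).$$

If $u\notin S_t$, then by (N3) both 4-sets are centred at a lower node. By Lemma 4(a), neither is split at any node.

If $u$ lies in the fibre of $x$ or $w$, then $t$ witnesses the right side. If it lies in the fibre of $y$ or $z$, a lower node does, by (N4). For any other $u\in S_t$, work in the tree of $t$ and take a point $m$ strictly between the segments $[x,y]$ and $[z,w]$. If $u$ lies in the branch at $m$ containing $z$, then $(x,y;z,u)$ is split. Otherwise $(u,y;z,w)$ is split. This proves the claim.

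By Lemma 4(c), we can now recognise which quadruples have the same witness $t$. Two points of $S_t$ lie in different fibres exactly when they occur together in such a quadruple. If $t$ sees $x,y,z$, then $x$ lies between $y$ and $z$ exactly when $t$ witnesses no quadruple $(x,w;y,z)$. The order is recovered as noted before Lemma 4. ∎

There is also a recursive description of $Q_I$. Put $Y=K^{J\setminus I}X$. Then $Q_I$ is empty on $Y$. For non-empty finite $F\subseteq I$, a quadruple in $K^FY$ lies in $Q_I$ exactly when it is split in the outer tree, or is a star with centre $v$ whose image under $d_v$ lies in $Q_I$.

This description does not mention $G(Y)$. Replacing $G(Y)$ by $\operatorname{Sym}(Y)$ and applying (P4), we obtain:
$$\text{every permutation of }K^{J\setminus I}X\text{ extends to an element of }N_I.\tag{3}$$
The description also shows that $Q$ restricts to the corresponding relation on each $K^EX$.

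Finally, $\lambda\in\operatorname{Aut}(J)$ acts on $M$ through the identity maps $K^FX\to K^{\lambda F}X$. It normalises $G$, sends $t_j$ to $t_{\lambda j}$, and sends $Q_I$ to $Q_{\lambda I}$. If it fixes $F$ pointwise, it fixes $K^FX$ pointwise.

## 5. The groups are pure $B$-limits

**Theorem 6.** *Every group $N$ with $G\le N\le N_J$ is a pure $B$-limit.*

This follows from Propositions 7, 8 and 10.

**Proposition 7.** *$G$ is a 2-primitive Jordan group. No overgroup of $G$ preserves any of the first nine kinds of structure in Theorem 0, or a limit of Steiner systems.*

*Proof.* By (P4), the fibres of the $\pi_j$ are Jordan sets. They are infinite and co-infinite. By (N1) and (N2), the fibres containing a point $x$ form a chain with intersection $\{x\}$.

Suppose a congruence of $G_a$ relates distinct $x,y$, and let $z\neq a$. Choose $j$ with $a,x,y,z\in W_j$. Then $x,y,z$ lie in one branch of $Z_j$ at $a$, so they are all related by Lemma 2(a). Thus $G$ is 2-primitive.

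*Orders.* Semilinear orders are excluded by 2-transitivity. By (P4), some element swaps two points and fixes three others. This excludes a separation relation. It therefore excludes linear orders, circular orders and linear betweenness relations, each of which induces one.

*Betweenness.* For a non-trivial invariant $B$, the relation $\neg B(a;x,y)$ is a non-universal congruence of $G_a$, so it is equality. Then $B$ holds of all distinct triples, contrary to the axioms.

*$C$- and $D$-relations.* A non-trivial $C$-relation is non-trivial on some $Z_j$, contrary to Lemma 2(b). Suppose an invariant $D$-relation is non-trivial on $Z_j$, and take $a\notin\Gamma_j$. By (D3), the $C$-relation $D(a,\cdot\,;\cdot,\cdot)$ is non-trivial on $Z_j$. By (P4) it is $G(Z_j)$-invariant, again a contradiction.

*Steiner systems.* We first prove:

(∗) If $Y\subseteq M$ carries a Steiner $m$-system invariant under the setwise stabiliser $G_{\{Y\}}$, then no block contains a fibre.

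Suppose a block $\beta$ contains a fibre $U$. Choose $x\in U$ and $m-2$ further points of $\beta$, and shrink $U$ around $x$ to omit them. Let $\beta'$ be the block through these $m-1$ points and a point outside $\beta$. Then $\beta'\cap U=\{x\}$. An element supported on $U$ fixes at least $m$ points of $\beta'$, so it stabilises $\beta'$ and fixes $x$. But $U$ is a Jordan set. This proves (∗).

In an invariant Steiner $m$-system on $M$, take $m+1$ points of a block and a fibre containing just one of them. That fibre is a Jordan set, so it lies in the block, contrary to (∗).

Finally, suppose an overgroup $N$ preserves a limit of Steiner systems. By (∗), no $X_j$ contains a fibre. Take an $n$-set $A$ in some $X_j$. Every point outside $A$ lies in a fibre missing $A$, and that fibre meets the Jordan set $M\setminus X_j$. So $N_{(A)}$ is transitive on $M\setminus A$, and $N$ is $(n+1)$-transitive, a contradiction. ∎

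**Proposition 8.** *If $G\le N\le N_J$, then $N$ is not 3-transitive and preserves a limit of betweenness relations.*

*Proof.* A 3-set $A$ with $\ell(A)\neq\infty$ has a distinguished point, namely its middle point at $t(A)$. By Lemma 5 this choice is $N$-equivariant, so $N$ is not 3-transitive.

Use the sets $\Gamma_j$, with $\rho_j=\ker\pi_j$. By Lemmas 4(c) and 5, $H_j$ fixes $t_j$. By (P4), it is transitive on ordered pairs from different fibres. So $\rho_j$ is its greatest proper congruence, giving condition 1. The group induced on $Z_j$ contains $G(Z_j)$ and preserves betweenness. With Lemma 2(a), this gives condition 2. Conditions 3, 5 and 6, and strictness of the chains, follow from (N1) and (N2).

By (N1) and (P4), each element of $G$ agrees on any finite set with an element of $\bigcup H_j$. So this union is 2-primitive. It has the Jordan sets $\Gamma_j$, giving condition 4.

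For condition 7, fix a 3-set $A$. An element $g\in N$ maps the chain of nodes seeing $A$ isomorphically onto the chain of nodes seeing $gA$. By (N1), both chains have a non-empty initial segment consisting of standard nodes.

For condition 8, let $\mathcal F_a$ consist of the sets omitting $a$ that are preimages of a branch in the tree of some node $t$ with $a\in S_t$. Take two members, coming from $t$ and $t'$. By Lemma 4(b) and (N2), in the tree of some $s\le t,t'$ they are unions of branches at points $v,v'$, where either $v\ne v'$ or one of them is a single branch. Two such sets are nested, disjoint, or cover the tree. The last is impossible because $a\in S_s$.

Now let $C_a(x;y,z)$ mean that some member of $\mathcal F_a$ contains $y,z$ and omits $x$. The preceding paragraph gives (C2), and (C3) is immediate. By (N1), branches at the points $o_j$ give (C4) and non-triviality. Lemma 5 gives invariance. ∎

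Consider a family $(C_a)$, where $C_a$ is a $C$-relation on the complement of $a$. Its *symmetrisation* is the following relation on distinct points:
$$R(a,b;x,y)\iff C_a(b;x,y)\wedge C_b(a;x,y)\wedge C_x(y;a,b)\wedge C_y(x;a,b).$$
By (C2), at most one pairing of a 4-set satisfies $R$.

**Lemma 9.** *Suppose $j$ is not greatest in $J$, or $G(X)=\operatorname{Sym}(X)$. Let $R$ be the symmetrisation of a $G(Z_j)$-invariant family $(C_a)$ on $Z_j$. Suppose some $C_a$ is non-trivial on a single branch at $a$. Then a non-star quadruple satisfies $R$ exactly when it is split.*

The hypothesis on $(C_a)$ holds whenever $R\neq\emptyset$: take $a$ to be a leaf of the tree spanned by a quadruple in $R$.

*Proof.* Either $W_j$ has the full symmetric group, or it is a directed union of spaces $KY$. In both cases $G(W_j)$ preserves no non-trivial $C$-relation, by Lemma 2(b). It also has an element fixing one point and swapping two others.

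A centred 4-set has a translate consisting of $o_j$ and three points of $W_j$. By (P4), the restriction of $C_{o_j}$ to $W_j$ is $G(W_j)$-invariant, so it is trivial. Hence no centred quadruple satisfies $R$.

It remains to prove $C_a(b;x,y)$ for every split $(a,b;x,y)$. Take $m$ strictly between the two segments, and let $U$ be the branch at $m$ containing $x,y$. By Lemma 2(a), each of the two relations (1) for $C_a$ is equality or universal on $U$.

There is a star $(m,u,u')$ with centre in $U$ and $(m,u,u')\sim(m,u',u)$. So some element supported on $U$ swaps $u,u'$. By (C2), the second relation in (1) relates them, and is therefore universal on $U$.

By hypothesis and transitivity, $C_a(b_0;x_0,y_0)$ holds for distinct points of one branch at $a$. These points lie in one branch, omitting $a$, at some $m_0\ne a$. Mapping $(a,m_0,x_0)$ to $(a,m,x)$, we may assume that they lie in $U$. By (C3), either $C_a(b_0;b,y_0)$ or $C_a(b;x_0,y_0)$. The former has just been excluded. So the first relation in (1) is also universal on $U$, as required. ∎

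**Proposition 10.** *If $G\le N\le N_J$, then $N$ preserves no limit of proper $D$-relations.*

*Proof.* We begin with a claim.

*Claim.* Suppose $H\le N_J$ fixes at least three points, and the points it moves form one orbit $Y$, which meets $X$. Then $Y\subseteq\Gamma_i$ for some $i$.

Take distinct fixed points $a,b,c$, and $j$ with $a,b,c\in W_j$. By (N4), every other point $y$ in the $\pi_j$-fibre of $a$ satisfies $Q(y,a;b,c)$. Every other point in the fibre of $b$ satisfies $Q(y,b;a,c)$. So $Y$ misses one of these two fibres. For $i<j$, that fibre contains a 3-set $A$ with $t(A)=t_i$, by (N2). Hence $H$ fixes $t_i$. Since $X\subseteq\Gamma_i$, the claim follows.

Now suppose $N$ preserves a limit of proper $D$-relations. Fix a non-greatest $j_0\in J$. By conditions 3, 5, 6 and (J), some set $Y$ of the witnessing chain contains $o_{j_0}$ and three points of $X$ that are inequivalent under its maximal congruence $\sigma$. The complement of $Y$ is infinite. Put
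$$H=N_{(M\setminus Y)},\qquad I=\{j:Y\subseteq\Gamma_j\}.$$
By the claim, $I$ is a non-empty initial segment. It is bounded above by $j_0$, and $H$ fixes $t_j$ for all $j\in I$. There are two cases.

- *Case 1:* $H$ moves the point $o_j$ of the tree of $t_j$, for some $j\in I$. Put $Z=Z_j$ and $\pi=\pi_j$.
- *Case 2:* otherwise. Put $Z=K^{J\setminus I}X$, and let $\pi$ be the projection of $M=K^IZ$ onto $Z$. By (2), $H$ preserves its domain and permutes its fibres.

In both cases $Y$ lies in the domain of $\pi$, and (J) gives $Y=\pi^{-1}(\bar Y)$ for some $\bar Y\subseteq Z$. The fibres are Jordan sets, so by (J) and maximality of $\sigma$, each fibre in $Y$ lies in a $\sigma$-class.

Put $\Phi=Z\setminus\bar Y$. The induced group $\bar H$ fixes $\Phi$ pointwise, is transitive on $\bar Y$, and contains $G(Z)_{(\Phi)}$ by (P4). It has a congruence $\bar\sigma$ on $\bar Y$ whose quotient is 2-transitive and carries an invariant proper $D$-relation.

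*Case 1 with $\Phi=\emptyset$.* Here $\bar\sigma$ is equality. Take $z$ strictly between $x$ and $y$. Properness gives a fourth point $w$ with $D(x,y;z,w)$. This quadruple is neither a star nor split. That contradicts Lemma 9 for the family $C_a=D(a,\cdot\,;\cdot,\cdot)$.

*Case 1 with $\Phi\ne\emptyset$.* If one point of $\bar Y$ lay between two points of $\Phi$, all of $\bar Y$ would lie between them. This is impossible because $\bar Y$ contains a star. So $\Phi$ lies in a single branch at each point of $\bar Y$.

We have $o_j\in\bar Y$, since it is moved. Take $a\in\Phi$, and $\bar\sigma$-inequivalent $x,y\in X\cap\bar Y$ outside the branch at $o_j$ containing $a$. Choose $h\in\bar H$ with $hx=o_j$. Then $ho_j$ lies strictly between $a$ and $o_j$. The branch at $ho_j$ containing $o_j$ lies in $\bar Y$ and contains $x,y$. By Lemma 2(a) and (J), $\bar\sigma$ is equality. So some element of $\bar H$ swaps $o_j$ and $x$ while fixing $a$. This violates betweenness.

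*Case 2.* Since $o_{j_0}$ is in the domain of $\pi$, we have $j_0\notin I$. If $J\setminus I$ had a least element $j$, that domain would be $\Gamma_j$, forcing $j\in I$. So $J\setminus I$ is non-empty without least element, and our earlier results apply to $Z$. By (P4), a transversal tuple is equivalent to its projection. Hence $\bar H\le\operatorname{Aut}(Z,Q)$.

If $|\Phi|\ge3$, the claim applied in $Z$ gives $Y\subseteq\Gamma_i$ with $i\notin I$, a contradiction. If $|\Phi|=2$, then $\operatorname{Aut}(Z,Q)$ is 3-transitive. If $|\Phi|\le1$, then $\bar\sigma$ is equality by 2-primitivity. So either $\operatorname{Aut}(Z,Q)$ is 3-transitive or $G(Z)$ preserves a proper $D$-relation. These conclusions contradict Propositions 7 and 8. ∎

## 6. Closed overgroups: Theorems B and C

In this section $G(X)=\operatorname{Sym}(X)$.

**Theorem 11.** *Let $N$ be a proper closed subgroup of $\operatorname{Sym}(M)$ containing $G$. Then $N$ preserves a family $(C_a)$ of non-trivial $C$-relations. The symmetrisation of any such family is $Q_I$ for some non-empty initial segment $I$. In particular, $N\le N_I$.*

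*Proof.* The group $N$ is a primitive Jordan group. It is not highly transitive, being proper and closed. By Theorem 0 and Proposition 7, it preserves a limit of betweenness relations or of $D$-relations. In either case, condition 8 and transitivity give an invariant family $(C_a)$.

Let $R$ be the symmetrisation of any such family, and put $I=\{j:R\cap Z_j^4\ne\emptyset\}$. This is an initial segment. Four distinct points with $C_a(b;x,y)$ lie in some $W_j$, and then $b,x,y$ lie in one branch of $Z_j$ at $a$. So $I\neq\emptyset$ by Lemma 9.

A quadruple of level $\infty$ is equivalent to all its rearrangements, so it does not satisfy $R$. A quadruple of level $j$ is equivalent to a non-star in $Z_j$. By Lemma 9, it satisfies $R$ exactly when $j\in I$ and it is split. Thus $R=Q_I$. ∎

**Proof of Theorem C.** Let $J=\{\dots,-2,-1,0\}$, $I_n=J_{\le-n}$ and $N_n=N_{I_n}$. By Theorem 6, $G$ is a pure $B$-limit. By Theorem 11, every proper closed overgroup lies in some $N_n$.

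By Lemma 5, $N_n$ acts on the ordered set of nodes with level in $I_n$. Its non-maximal elements are exactly the nodes with level in $I_{n+1}$. So $N_n$ preserves $Q_{I_{n+1}}$, and $N_n\le N_{n+1}$.

By (3), every permutation of $Z_{-n}$ extends to an element of $N_{n+1}$. Not all of these preserve $Q_{I_n}$, so the inclusion is strict. ∎

**Proof of Theorem B.** Let $\Sigma$ be an infinite set of positive integers. Colour $\mathbb Q$ by $\Sigma$ with every colour dense. Obtain $J$ by replacing each rational of colour $n$ by an $n$-element chain. By back-and-forth, $\operatorname{Aut}(J)$ has an orbit unbounded in both directions. So it preserves no proper non-empty initial segment.

The group $N_J$ is a pure $B$-limit and contains $\operatorname{Aut}(J)$. If $N\ge N_J$ is proper and closed, the segment $I$ in Theorem 11 is $\operatorname{Aut}(J)$-invariant. Hence $I=J$ and $N=N_J$. So $N_J$ is maximal-closed.

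The same argument shows that every $N_J$-invariant family of non-trivial $C$-relations has symmetrisation $Q$. Thus the permutation group determines $Q$, and by Lemma 5 it determines the ordered set of nodes. The nodes at or below a node of level $j$ form a copy of $J_{\le j}$. This chain determines $\Sigma$, as the set of sizes occurring infinitely often among its maximal finite convex subsets. Different sets $\Sigma$ therefore give non-isomorphic permutation groups.

Finally, the largest finite final segments of the chains $J_{\le j}$ have unbounded sizes. So $N_J$ has infinitely many orbits on nodes. Every node is $t(A)$ for a 3-set $A$, so $N_J$ is not oligomorphic. ∎

## 7. Homogeneous examples: Theorem A

Now let $X$ be any space, $J=\mathbb Q$, $\Lambda=\operatorname{Aut}(\mathbb Q,<)$ and $G^+=G\Lambda\le N_J$. As $G$ preserves levels, $G^+/G\cong\Lambda$. By Theorem 6, $G^+$ is a pure $B$-limit. Since $\Lambda$ fixes $X$ pointwise, (P1) and (P4) show that the setwise stabiliser of $X$ in $G^+$ induces exactly $G(X)$.

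For finite $A\subseteq M$, put
$$E(A)=\{\ell(B):B\subseteq A,\ |B|\in\{3,4\}\}\setminus\{\infty\}.$$

**Lemma 12.** *Some $G$-translate of $A$ lies in $K^{E(A)}X$.*

*Proof.* Induct on the size of a finite $F$ with $A\subseteq K^FX$. The cases $F=\emptyset$ and $|A|\le2$ are clear. Put $j=\min F$ and $F'=F\setminus\{j\}$. If $A$ is a star in the outer tree, translate it into $K^{F'}X$ and use induction.

Otherwise some 3- or 4-subset is not a star. Indeed, if all were stars, all triples would have the same median, and $A$ would be a star. So $j\in E(A)\subseteq F$. Put $E'=E(A)\setminus\{j\}$.

For $v\in\langle A\rangle$, consider
$$A_v=d_v(\langle A\rangle\setminus\{v\})=d_v(A\setminus\{v\})\subseteq K^{F'}X.$$
It has at most two points or is a translate of a star contained in $A$. Hence $E(A_v)\subseteq E'$, and by induction $A_v$ has a translate in $K^{E'}X$. Lemma 1, with $S=\emptyset$ and $S^+=\langle A\rangle$, now gives a translate of $A$ in $K(K^{E'}X)=K^{E(A)}X$. ∎

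Call a group *$k$-ary* if two tuples lie in the same orbit whenever all their corresponding subtuples of length at most $k$ do.

**Proposition 13.** *(a) $G^+$ is closed.*

*(b) If $G(X)$ is oligomorphic, so is $G^+$.*

*(c) If $G(X)$ is 4-ary, then $G^+$ is 8-ary.*

*(d) For an odd prime $r$, $G^+$ has an element of order $r$ exactly when $G(X)$ does.*

*Proof.* (a) Let $h$ lie in the closure. It preserves comparisons between levels of 3-sets, so it induces an element of $\Lambda$. After multiplying by the inverse of that element, we may assume that $h$ preserves levels.

Given $\bar a$ in $K^FX$ with $F$ finite, choose $g\lambda\in G^+$ agreeing with $h$ on $\bar a$ and on a triple of each level in $F$. Then $\lambda$ fixes $F$ pointwise, so $h\bar a=g\bar a$. Hence $h\in G$.

(b) By Lemma 12, every $n$-tuple has a translate in some $K^FX$ with $|F|\le\binom n3+\binom n4$. The group $\Lambda$ has finitely many orbits on such sets $F$, and each $G(K^FX)$ is oligomorphic.

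(c) We first show that $K$ preserves being 4-ary. Let $f:A\to A'$ be a bijection between finite subsets of $KX$ that preserves the orbits of tuples of length at most 4.

Attach a pendant leaf to $\langle A\rangle$ at each point of $A$, and suppress vertices of degree two. A finite tree without such vertices is determined by the split quadruples of its leaves [C]. The 3-subsets determine which points of $A$ coincide with medians. So $f$ extends to a tree isomorphism $\langle A\rangle\to\langle A'\rangle$.

At a vertex with at least three branches meeting $A$, choose a point of $A$ in each. The resulting star and its image have label tuples whose corresponding subtuples of length at most 4 are equivalent. So the label tuples are equivalent. At the other vertices, use 2-transitivity. The extension is therefore good. It follows that each $G(K^FX)$ is 4-ary, and hence so is $G$.

Now let $f:A\to A'$ be a bijection between finite subsets of $M$ that preserves the $G^+$-orbits of tuples of length at most 8. Then $\ell(B)\mapsto\ell(fB)$ is a well-defined order isomorphism $E(A)\to E(A')$. After composing with an element of $\Lambda$, we may assume it is the identity.

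On a subset $B$ of size at most 4, $f$ agrees with some $g\lambda$, where $\lambda$ fixes $E(B)$ pointwise. By Lemma 12, choose $h\in G$ with $hB\subseteq K^{E(B)}X$. Then $\lambda h=h$ on $B$, so $\lambda$ agrees on $B$ with $(\lambda h^{-1}\lambda^{-1})h\in G$. Since $G$ is 4-ary, $f$ extends to an element of $G$.

(d) Let $g\in G^+$ have order $r$. As $\Lambda$ is torsion-free, $g\in G$. Let $A$ be an orbit of $g$ of size $r$.

Suppose $\ell(A)\ne\infty$. Then $g$ acts on the finite tree spanned by $A$ at $t(A)$. Having odd order, it fixes a vertex. This vertex is not in $A$, so at least three of its branches meet $A$. They give a $g$-invariant partition of $A$, which consists of singletons because $r$ is prime. So $A$ is a star at $t(A)$, a contradiction.

After conjugating, we may therefore assume $A\subseteq X$. By (P1), $g$ covers an element of $G(X)$ of order $r$.

Conversely, let $p\in G(X)$ have order $r$, and let $h\in G$ cover it. Over each $r$-cycle of $p$, use $h$ on $r-1$ of the fibres and $h^{1-r}$ on the remaining one. Use the identity on all other pieces. By (P3), this defines an element of $G$ of order $r$. ∎

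It remains to find suitable spaces $X$.

**Lemma 14.** *Let $\Pi$ be a set of primes $\ge5$. There is a countably infinite homogeneous structure with one ternary relation whose automorphism group is 2-transitive and, for primes $r\ge5$, has an element of order $r$ exactly when $r\in\Pi$.*

*Proof.* A *selector* is a set with a chosen point in each 3-subset. A *cluster* is a subset $U$ such that $a$ is chosen from $\{u,u',a\}$ whenever $u,u'\in U$ are distinct and $a\notin U$.

Two clusters $U,V$ are nested or disjoint. Otherwise a triple meeting $U\setminus V$, $V\setminus U$ and $U\cap V$ would have two chosen points.

Call a selector *forbidden* if it has prime size $r\ge5$ with $r\notin\Pi$, and has an automorphism of order $r$. A non-empty cluster in it is a block for that automorphism, so is a singleton or the whole set. Thus a forbidden substructure meeting a cluster in two points lies inside that cluster.

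Let $\mathcal K$ be the class of finite selectors with no forbidden substructure. Two one-point extensions $A\cup\{x\}$ and $A\cup\{y\}$ amalgamate disjointly in $\mathcal K$, by making $\{x,y\}$ a cluster. By iteration, $\mathcal K$ has disjoint amalgamation. Its Fraïssé limit is infinite and has a 2-transitive automorphism group. That group has no element of prime order $r\geq5$ outside $\Pi$, since an $r$-cycle would be forbidden.

Now let $r\in\Pi$. Define a translation-invariant selector on $\mathbb Z/r$ using cyclic distance. If a triple has a unique closest pair, choose the third point. Otherwise the triple is uniquely of the form $\{y-d,y,y+d\}$, where $d$ is its least distance, and we choose $y+d$. There are no equilateral triples, since $r\geq5$ is prime.

Let $B$ be a proper subset of $\mathbb Z/r$ with at least two points and least distance $d$. Since $d$ generates $\mathbb Z/r$, there is $x$ with $x,x+d\in B$ and $x-d\notin B$. Then $\{x,x+d\}$ is a cluster of $B$. Hence no proper subset is forbidden, and this selector lies in $\mathcal K$.

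Suppose $A\in\mathcal K$ has an automorphism $\tau$ with $\tau^r=1$, and let $A\cup\{x\}\in\mathcal K$. Adjoin points $x_i$, for $i\in\mathbb Z/r$, so that:

- $\tau^i$ together with $x\mapsto x_i$ is an isomorphism $A\cup\{x\}\to A\cup\{x_i\}$;
- the $x_i$ form a cluster carrying the selector just defined.

A forbidden substructure would lie in that cluster or in some $A\cup\{x_i\}$. So the result lies in $\mathcal K$, and $\tau$ extends by $x_i\mapsto x_{i+1}$.

Start with the empty structure and repeat this step, using amalgamation to realise every one-point extension of every finite subset. The union is the Fraïssé limit, and it has an automorphism of order $r$. ∎

**Proof of Theorem A.** For each $\Pi$, take $X$ from Lemma 14 and form $G^+_\Pi$. This is a pure $B$-limit. By Proposition 13, it is closed, oligomorphic and 8-ary. Naming its finitely many orbits on $M^8$ therefore gives a homogeneous structure with automorphism group $G^+_\Pi$.

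The primes $r\ge5$ that occur as orders of its elements are exactly those in $\Pi$. Let $\Pi$ range over $2^{\aleph_0}$ sets of primes, none contained in another. Then none of the resulting groups embeds in another.

The second assertion follows from Proposition 13(a),(b) and the first paragraph of this section. ∎
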